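\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\renewcommand{\O}{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}

\title[The exact boundary of sine kernel universality]{The exact boundary of sine kernel universality for Gaussian perturbations of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the eigenvalues of a deterministic Hermitian matrix, perturbed by a multiple of a GUE matrix, to converge locally to the sine process. Nothing is assumed about the matrix, the size of the perturbation or the point of observation. The condition is that one explicit number $\Lambda$ tends to infinity. For $\Lambda\ge1$, the distance from the correlation kernel to the sine kernel lies between two constant multiples of $1/\Lambda$. As an application, we find the sharp time to universality for Dyson's Brownian motion near a zero of the initial density, for every order of vanishing. This removes the logarithmic factors in theorems of Claeys, Neuschel and Venker and settles the borderline case of a linear zero, which they left open.
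\end{abstract}

\maketitle

\section{Introduction and main results}

A small amount of Gaussian noise is often enough to give a Hermitian matrix the local spectral statistics of random matrix theory. This paper determines exactly when that happens. We consider
\[
Y_n(t)=M_n+\sqrt t\,H_n,\qquad t>0,
\]
where $M_n$ is a deterministic $n\times n$ Hermitian matrix and $H_n$ is a GUE matrix, with density proportional to $e^{-\frac n2\operatorname{Tr}H_n^2}$. Write $a_1,\dots,a_n$ for the eigenvalues of $M_n$ and $\mu_n=\frac1n\sum_j\delta_{a_j}$. The eigenvalues $X_1,\dots,X_n$ of $Y_n(t)$ are distributed as Dyson's Brownian motion \cite{Dyson} at time $t$, started from the $a_j$. They form a determinantal process with kernel
\begin{equation}\label{kernel}
K_{n,t}(x,y)=\frac{n}{(2\pi i)^2t}\int_{x_0-i\infty}^{x_0+i\infty}dz\oint dw\,
\frac{e^{\frac n{2t}((z-x)^2-(w-y)^2)}}{z-w}\prod_{j=1}^n\frac{z-a_j}{w-a_j}.
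\end{equation}
The loop surrounds all $a_j$ counterclockwise and lies to the left of the vertical line; see \cite{BH,Joh} and \cite[Appendix A]{CNV}. The \emph{sine process} is the determinantal process with kernel $\frac{\sin\pi(u-v)}{\pi(u-v)}$.

For fixed $t$, convergence to the sine kernel in the bulk was proved by Johansson \cite{Joh} for Wigner initial data and by T.~Shcherbina \cite{Shch} for general limiting spectra. Times $t\ge n^{-1+\epsilon}$ were reached in \cite{EPRSY,LY,LSY} under regularity assumptions on the Stieltjes transform of $\mu_n$; see also \cite{DJ}. Claeys, Neuschel and Venker \cite{CNV} considered initial points within distance $m_n/n$ of the quantiles of a density which behaves like $C_0|x-x^*|^\kappa$ near $x^*$. For $0\le\kappa<1$ and $t_n\to0$, they obtained the sine kernel along a path $x_t^*$ starting at $x^*$, provided that
\begin{equation}\label{CNVcond}
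nt_n^{\frac{1+\kappa}{1-\kappa}}\gg m_n+(\log n)^{1+\epsilon}\quad\text{for some }\epsilon>0.
\end{equation}
They left the case $\kappa=1$ open. Later work \cite{CNV2,NV} identified Airy, Pearcey and intermediate limits at boundary points, for times bounded away from zero. Among recent bulk results, Assiotis and Li \cite{AL} prove relaxation to the extended sine process from symmetric infinite configurations with power-law growth. Ghosal and Remy \cite[Theorem 2.13]{GR} obtain a bulk sine limit for a deformed GUE with error $\O(n^{-1/2})$. These bulk results give sufficient conditions within particular classes of initial data. We give a condition that is also necessary, and that applies to all initial data.

To state it we recall results of Biane \cite{Biane}. For a probability measure $\mu$ on $\R$, put $G_\mu(z)=\int\frac{d\mu(a)}{z-a}$, $H_{t,\mu}(z)=z+tG_\mu(z)$ and
\[
y_{t,\mu}(x)=\inf\Big\{y>0:\int\frac{d\mu(a)}{(x-a)^2+y^2}\le\frac1t\Big\}.
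\]
Then $H_{t,\mu}$ is a conformal map from the region above the graph of $y_{t,\mu}$ onto the upper half plane $\C^+$, and it extends to a homeomorphism of the closures. Let $F_{t,\mu}$ be the inverse. The free convolution of $\mu$ with the semicircle law of variance $t$ has Stieltjes transform $G_\mu\circ F_{t,\mu}$ and density $\psi_{t,\mu}=\Im F_{t,\mu}/(\pi t)$.

For $E\in\R$ write $\zeta=\xi+i\eta=F_{t,\mu}(E)$. We define
\begin{equation}\label{lambda}
\lambda_{t,\mu}(E)=\frac{\eta^2}{2t}|H_{t,\mu}'(\zeta)|=\eta^3\left|\int\frac{\zeta-a}{|\zeta-a|^4}\,d\mu(a)\right|
\end{equation}
if $\eta>0$, and $\lambda_{t,\mu}(E)=0$ if $\eta=0$. The two expressions agree by Lemma \ref{lem:factor}. Our parameter and the local density are
\[
\Lambda_n=n\lambda_{t,\mu_n}(E),\qquad \rho_n=n\psi_{t,\mu_n}(E).
\]
If $\rho_n>0$, the points $\rho_n(X_j-E)$ are determinantal with kernel
\[
\K_n(u,v)=\frac1{\rho_n}e^{\frac n{2t}((y-\xi)^2-(x-\xi)^2)}K_{n,t}(x,y),\qquad x=E+\frac u{\rho_n},\quad y=E+\frac v{\rho_n},
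\]
where $\xi=\Re F_{t,\mu_n}(E)$. The exponential factor does not affect the correlation functions. Our first result is non-asymptotic.

\begin{thm}\label{thm:rate}
There is an absolute constant $c>0$, and for each $R\ge1$ a constant $C_R$, such that for all $n$, $M_n$, $t>0$ and $E\in\R$ with $\Lambda_n\ge1$,
\[
\frac c{\Lambda_n}\le\sup_{u,v\in[-R,R]}\left|\K_n(u,v)-\frac{\sin\pi(u-v)}{\pi(u-v)}\right|\le\frac{C_R}{\Lambda_n}.
\]
\end{thm}

The second result shows that neither another scale nor a weaker notion of convergence produces further sine limits.

\begin{thm}\label{thm:iff}
Let $M_n$, $t_n>0$, $E_n\in\R$ and $r_n>0$ be arbitrary sequences, and compute $\Lambda_n,\rho_n$ at $(t_n,E_n)$. The rescaled spectrum $\sum_j\delta_{r_n(X_j-E_n)}$ of $Y_n(t_n)$ converges in distribution, in the vague topology, to the sine process if and only if
\[
\Lambda_n\to\infty\qquad\text{and}\qquad r_n/\rho_n\to1.
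\]
\end{thm}

\begin{rmk}
For $M_n=0$, $t=1$ and $|E|\le2$ we have $\Lambda_n=n(1-E^2/4)^{3/2}$. The criterion then says that $2-|E|\gg n^{-2/3}$. In general, the imaginary part of the integral in \eqref{lambda} gives $\Lambda_n\ge\frac14\#\{j:|a_j-\xi|\le\eta\}$. So it suffices that the number of initial points in this one window diverges, however slowly and however they are arranged.
\end{rmk}

Next we turn to the setting of \cite{CNV}, where $\mu_n$ approximates a given measure $\mu$ and the scale is computed from $\mu$. Let $d$ denote the Kolmogorov distance. We say that \emph{sine universality holds relative to $\mu$} at $(t_n,E_n)$ if $r_n=n\psi_{t_n,\mu}(E_n)$ is positive for large $n$ and the convergence in Theorem \ref{thm:iff} holds with this $r_n$.

\begin{thm}\label{thm:rigid}
Let $\mu$ be any probability measure on $\R$, and let $t_n>0$, $E_n\in\R$ and $\epsilon_n\ge1/n$.
\begin{enumerate}
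\item[(a)] Sine universality holds relative to $\mu$ for every sequence $M_n$ with $d(\mu_n,\mu)\le\epsilon_n$ if and only if
\begin{equation}\label{crit}
\lambda_{t_n,\mu}(E_n)/\epsilon_n\to\infty.
\end{equation}
In that case the conjugated kernel on the scale $r_n$ converges locally uniformly to the sine kernel, with error $\O(\epsilon_n/\lambda_{t_n,\mu}(E_n))$.
\item[(b)] Suppose that $\epsilon_n=\O(1/n)$ and that \eqref{crit} fails. Then no sequence $M_n$ with $d(\mu_n,\mu)\le\epsilon_n$ has a sine limit at $(t_n,E_n)$, on any scale.
\end{enumerate}
\end{thm}

We now evaluate \eqref{crit} when $\mu$ has, near a point $x^*$, a density
\begin{equation}\label{zero}
\psi(x)=C_0|x-x^*|^\kappa(1+o(1)),\qquad x\to x^*,\qquad C_0>0,\quad\kappa\ge0.
\end{equation}
For $\kappa\in\{1,2\}$ we require the $o(1)$ term to be $\O(|x-x^*|^\delta)$ for some $\delta>0$. As in \cite{CNV}, set
\[
x_t^*=H_{t,\mu}(x^*+iy_{t,\mu}(x^*)),\qquad t_{cr}=\Big(\int\frac{d\mu(a)}{(a-x^*)^2}\Big)^{-1},
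\]
so that $t_{cr}=0$ for $\kappa\le1$. Put $J=\int(a-x^*)^{-3}d\mu(a)$ if $\kappa>2$, and $J=0$ otherwise. For $\kappa\ne1$ define $T(\epsilon)$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\kappa<3&\kappa=3&\kappa>3\\\hline
J=0&\ \epsilon^{|1-\kappa|/(1+\kappa)}\ &\ (\epsilon\log\frac1\epsilon)^{1/2}\ &\ \epsilon^{1/2}\\
J\ne0&\epsilon^{(\kappa-1)/3}&\epsilon^{2/3}\log\frac1\epsilon&\ \epsilon^{2/3}
\end{array}
\]

\begin{thm}\label{thm:times}
Assume \eqref{zero}. Let $t_n>0$ be bounded, $E_n=x^*_{t_n}$ and $1/n\le\epsilon_n\to0$. Then \eqref{crit} is equivalent to
\[
\frac{t_n-t_{cr}}{T(\epsilon_n)}\to+\infty\quad\text{if }\kappa\ne1,\qquad\qquad
C_0\log\frac1{\epsilon_n}-\frac1{t_n}\to+\infty\quad\text{if }\kappa=1.
\]
\end{thm}

\begin{rmk}
Under the assumptions of \cite{CNV}, one may take $\epsilon_n$ to be a constant multiple of $(m_n+1)/n$; see Remark 1.2 there. Thus the logarithm in \eqref{CNVcond} can be replaced by $1$, and for bounded $m_n$ the resulting condition is necessary. For $\kappa=1$ and bounded $m_n$, the sine process appears at time $1/(C_0\log n)$, in a window of width of order $(\log n)^{-2}$. This answers the question in \cite[Remark 1.5]{CNV}. For $\kappa>1$ the theorem says how long after $t_{cr}$ one has to wait. This includes the range $1<\kappa\le2$, which is excluded in \cite{CNV2}. The role of $J$ was discovered in \cite{CNV2}, and the entry $T(1/n)=n^{-1/2}$ matches the Pearcey time scale found there.
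\end{rmk}

Theorem \ref{thm:rigid}(a) concerns the worst configuration at a given distance from $\mu$. Independent points are at distance of order $n^{-1/2}$, yet they need no more time than the quantiles.

\begin{cor}\label{cor:iid}
Assume \eqref{zero} with $0\le\kappa<1$. Let $a_1,\dots,a_n$ be independent samples from $\mu$, independent of $H_n$. If $t_n$ is bounded and $nt_n^{(1+\kappa)/(1-\kappa)}\to\infty$, then sine universality holds relative to $\mu$ at $(t_n,x^*_{t_n})$.
\end{cor}

Our proofs rest on \eqref{kernel}, so unlike \cite{LY,LSY} they do not cover real symmetric matrices. As in \cite{CNV,DJ,AL}, we work at the exact saddle points for finite $n$. The sine kernel arises as the residue at crossing contours, a device going back to Okounkov \cite{Ok}. The main new step is a construction of contours that works uniformly in all the data. After rescaling, the derivative of the phase is $(1+z^2)Q(z)$, where $-Q$ maps $\C^+$ into itself and $|Q(i)|=\Lambda_n$. For every such $Q$, the real part of the phase is monotone along the arcs of $\Re(z+z^3/3)=0$ that leave $i$. A small displacement of these arcs gives Gaussian decay at rate $\Lambda_n$. This avoids the polynomial bound on the contour length used in \cite{CNV}, and it also works close to edges and cusps. The necessity in Theorem \ref{thm:iff} combines a compactness argument with a uniform estimate for the expected counting function.

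Theorems \ref{thm:rate}--\ref{thm:times} are proved in Sections \ref{sec:rate}--\ref{sec:times}, in this order. Section \ref{sec:times} also contains the proof of Corollary \ref{cor:iid}. Unless stated otherwise, the positive constants $c,C$ and those implied by $\O$ and $\asymp$ are absolute. They may change from line to line.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:factor}
Let $\mu$ be a probability measure with $F_{t,\mu}(E)=\xi+i\eta$, $\eta>0$. Put $b=(a-\xi)/\eta$ and $q(z)=\int\frac{d\mu(a)}{(1+b^2)(z-b)}$. Then
\begin{equation}\label{factor}
\frac\eta t\big(H_{t,\mu}(\xi+\eta z)-E\big)=(1+z^2)q(z),
\end{equation}
and $\lambda:=\lambda_{t,\mu}(E)=|q(i)|\in(0,1]$. For $z=x+iy\in\C^+$ we have
\begin{equation}\label{harnack}
\Im q(z)<0,\qquad|q'(z)|\le\frac{|\Im q(z)|}y,\qquad\Big|\log\frac{|q(z)|}\lambda\Big|\le|\log y|+\frac{|x|}y.
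\end{equation}
\end{lemma}

\begin{proof}
The imaginary and real parts of $H_{t,\mu}(\xi+i\eta)=E$ read
\begin{equation}\label{saddle}
\int\frac{d\mu(a)}{1+b^2}=\frac{\eta^2}t,\qquad\int\frac{b\,d\mu(a)}{1+b^2}=\frac{\eta(\xi-E)}t.
\end{equation}
Integrating the identity $\frac{1+z^2}{(1+b^2)(z-b)}=\frac1{z-b}+\frac{z+b}{1+b^2}$ gives \eqref{factor}. Differentiating \eqref{factor} at $i$ shows that the first expression in \eqref{lambda} equals $|q(i)|$. The second equals $|q(i)|$ by the definition of $q$, which also gives $|q(i)|\le1$.

The first two claims in \eqref{harnack} follow from $\Im q(z)=-y\int\frac{d\mu(a)}{(1+b^2)|z-b|^2}$. For the third, integrate $q'/q$ from $i$ to $iy$ and then from $iy$ to $z$.
\end{proof}

By \eqref{harnack}, the gradients of $\log|q|$, $\arg q$ and $\log|\Im q|$ are all bounded by $1/\Im z$. We will use this repeatedly.

For the rest of the section take $\mu=\mu_n$, assume $\Lambda=\Lambda_n>0$, and put $Q=nq$, $b_j=(a_j-\xi)/\eta$ and $p_j=(1+b_j^2)^{-1}$. Define the real entire function
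\[
f(z)=\prod_{j=1}^n\sqrt{p_j}\,(z-b_j)\exp\Big(p_j\Big(\frac{z^2+1}2+b_jz\Big)\Big).
\]
Let $U=\log|f|$, and let $\phi$ be a branch of $\log f$ on $\C^+$. Then
\[
|f(i)|=1,\qquad\frac{f'(z)}{f(z)}=(1+z^2)Q(z),\qquad|\phi''(i)|=2\Lambda.
\]
Moreover $Q(i)=\alpha-iD$, where
\[
\alpha=-\sum_jp_j^2b_j,\qquad D=\sum_jp_j^2,\qquad\alpha^2+D^2=\Lambda^2.
\]
The bounds \eqref{harnack} degenerate at the real axis. There we use the following inequality.

\begin{lemma}\label{lem:upper}
For all $z=x+iy\in\C$ we have $U(z)\le C\Lambda(1+|z|)^6$. If $r=1-|z|^2\ge0$, then
\begin{equation}\label{disc}
U(z)\le\alpha x\big(r+\tfrac43x^2\big)+D\big(x^2+\tfrac43|x|^3-(\tfrac14-|x|)r^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For any $z$, put $r=1-|z|^2$ and $Z_j=p_j|z-b_j|^2-1=-p_j(r+2b_jx)$. Since $\log(1+Z)\le Z-Z^2/2+Z^3/3$ for $Z\ge-1$,
\[
U(z)=\sum_j\Big(x^2p_j+\frac{\log(1+Z_j)-Z_j}2\Big)\le\sum_j\Big(x^2p_j-\frac{Z_j^2}4+\frac{Z_j^3}6\Big).
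\]
Using $p_jb_j^2=1-p_j$, we find that the right-hand side equals
\[
\alpha x\Big(r+\frac43x^2\Big)+D\Big(x^2-\frac{r^2}4\Big)-\frac16\sum_jp_j^3\big(r^3+(6r^2x-8x^3)b_j+12rx^2b_j^2\big).
\]
The numbers $p_j$, $p_j|b_j|$ and $p_jb_j^2$ are at most $1$, which gives the first claim. If $r\ge0$, the terms $r^3$ and $12rx^2b_j^2$ can be dropped, which gives \eqref{disc}.
\end{proof}

\subsection{Choice of contours}

We start from the hyperbola and the half line
\[
g_+(\tau)=\tau+i\sqrt{1+\tau^2/3}\quad(\tau\in\R),\qquad g_-(\tau)=i(1+\tau)\quad(\tau\ge-1).
\]

\begin{lemma}\label{lem:contours}
There are $C^1$ curves $\gamma_\pm$, with the same parameter intervals as $g_\pm$ and with $\gamma_\pm(0)=i$, such that
\begin{enumerate}
\item[(i)] $|\gamma_\pm'-g_\pm'|\le\frac1{10}$ and $|\gamma_\pm'(\tau)-\gamma_\pm'(0)|\le C|\tau|$;
\item[(ii)] $\Im\gamma_-(\tau)=1+\tau$ and $\Im\gamma_+(\tau)\ge c(1+|\tau|)$;
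\item[(iii)] $\pm U(\gamma_\pm(\tau))\ge c\Lambda\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first treat $g=g_+$ on $\R$ and $g=g_-$ on $[0,\infty)$ together. Direct computation gives
\[
(1+g^2)g'=\pm i\tau m,\qquad m=2\Im g+\frac{2\tau^2}{9\Im g}\ \text{ for }g_+,\qquad m=2+\tau\ \text{ for }g_-.
\]
In both cases $m\asymp\Im g\asymp|g|\asymp1+|\tau|$, $|g'|\asymp1$ and $|g''|\le C/(1+|\tau|)$. For a small absolute constant $\epsilon\in(0,\frac1{10}]$, set
\[
h(\tau)=\frac{\Re Q(g(\tau))}{|Q(g(\tau))|},\qquad\gamma(\tau)=g(\tau)-i\epsilon\tau h(\tau)g'(\tau).
\]
By \eqref{harnack}, $|h'|\le C/(1+|\tau|)$. Hence (i) and (ii) hold if $\epsilon$ is small enough.

Let $B(\tau)=\tau^2m|Q(g)|$. The last bound in \eqref{harnack} gives $B(\tau)\ge c\Lambda\tau^2$. Along the undisplaced curve,
\[
\pm\frac d{d\tau}U(g)=\Re\big(i\tau mQ(g)\big)=\tau m|\Im Q(g)|.
\]
Integrate from $0$ to $\tau$ and keep only the part between $\tau/2$ and $\tau$. On that part, $m$ and $|\Im Q(g)|$ vary by bounded factors. Therefore
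\[
\pm U(g(\tau))\ge cB\sqrt{1-h^2}\ge cB(1-h^2).
\]

The first order effect of the displacement is $\Re\big(\phi'(g)(\gamma-g)\big)=\pm\epsilon Bh^2$. On the segment from $g(\tau)$ to $\gamma(\tau)$ we have $\Im z\asymp|z|\asymp1+|\tau|$ and $|Q(z)|\asymp|Q(g)|$, so
\[
|\phi''(z)|\le2|z||Q(z)|+(1+|z|^2)\frac{|Q(z)|}{\Im z}\le Cm|Q(g)|.
\]
Taylor's formula now yields
\[
\pm U(\gamma(\tau))\ge B\big(c(1-h^2)+\epsilon h^2-C\epsilon^2h^2\big),
\]
with $c,C$ independent of $\epsilon$. Fixing $\epsilon\le1/(2C)$ proves (iii) on these parameter ranges.

For $-1\le\tau\le0$, continue $\gamma_-$ along its tangent: $\gamma_-(\tau)=i(1+\tau)+\epsilon\tau\alpha/\Lambda$. Properties (i) and (ii) persist. In \eqref{disc} we then have $|x|\le|\tau|/10$, $r\ge0.99|\tau|$ and $\alpha x=-\epsilon|\tau|\alpha^2/\Lambda$. Consequently
\[
U(\gamma_-(\tau))\le-\frac\epsilon2\,\frac{\alpha^2}\Lambda\tau^2-\frac D{10}\tau^2\le-\frac\epsilon2\Lambda\tau^2,
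\]
because $D\ge D^2/\Lambda$.
\end{proof}

Let $\Sigma$ be the union of $\gamma_-$ and its complex conjugate, oriented upwards. Let $\Gamma$ consist of $\gamma_+$, run from right to left, and its conjugate, run from left to right. By (i), $\Sigma$ is a graph over the imaginary axis with slope at most $1/9$, and $\gamma_+$ is a graph over the real axis with slope at most $4/5$. Together with (ii), this gives
\begin{equation}\label{sep}
|\gamma_-(s)-\gamma_+(\tau)|\ge c(|s|+|\tau|),\qquad|\overline{\gamma_-(s)}-\gamma_+(\tau)|\ge c(1+|\tau|).
\end{equation}

Let $V(z)=f(z)e^{-\pi uz}$, and let $W(w)$ be either $e^{\pi vw}/f(w)$ or $f'(w)/f(w)^2$. Write
\[
\J[V,W]=\frac1{(2\pi i)^2}\int_{x_0-i\infty}^{x_0+i\infty}dz\oint dw\,\frac{V(z)W(w)}{z-w},
\]
where the loop surrounds all $b_j$ and lies to the left of the line. We claim that
\begin{equation}\label{cross}
\J[V,W]=\frac1{2\pi i}\int_{-i}^iV(w)W(w)\,dw+\frac1{(2\pi i)^2}\int_\Sigma dz\int_\Gamma dw\,\frac{V(z)W(w)}{z-w},
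\end{equation}
where the path from $-i$ to $i$ passes to the right of all $b_j$.

To see this, take as loop the part of $\Gamma$ in $|\Re w|\le L$, closed by two vertical segments, and take $x_0>L$. For fixed $w$, move the line to $\Sigma$. This produces the residue $V(w)$ exactly when $w$ lies to the right of $\Sigma$, and these residues integrate to the first term. Then let $L\to\infty$. Both steps are justified because $f$ is a polynomial times $e^{k_2z^2+k_1z}$ with $k_2>0$, and the slopes above are less than $1$. The double integral converges absolutely by \eqref{sep}.

\subsection{Estimation of \texorpdfstring{$I_n$}{In}}

Substitute $z\mapsto\xi+\eta z$ and $w\mapsto\xi+\eta w$ in \eqref{kernel}. By \eqref{saddle} and $\rho_n=n\eta/(\pi t)$,
\begin{equation}\label{scaled}
\K_n(u,v)=\pi\J\big[f(z)e^{-\pi uz},\,e^{\pi vw}/f(w)\big].
\end{equation}
Hence \eqref{cross} gives
\begin{equation}\label{split}
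\K_n(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)}+I_n(u,v),\qquad
I_n(u,v)=-\frac1{4\pi}\int_\Sigma dz\int_\Gamma dw\,\frac{f(z)}{f(w)}\frac{e^{\pi(vw-uz)}}{z-w}.
\end{equation}
The next proposition contains the upper bound of Theorem \ref{thm:rate}.

\begin{prop}\label{prop:upper}
Let $R,\Lambda_0>0$. If $\Lambda\ge\Lambda_0$, then $|I_n(u,v)|\le C(R,\Lambda_0)/\Lambda$ for all complex $u,v$ with $|u|,|v|\le R$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $R$ and $\Lambda_0$. Put
\[
k_-(s)=\frac{f(\gamma_-(s))}{f(i)}e^{-\pi u(\gamma_-(s)-i)}\gamma_-'(s),\qquad
k_+(\tau)=\frac{f(i)}{f(\gamma_+(\tau))}e^{\pi v(\gamma_+(\tau)-i)}\gamma_+'(\tau),
\]
with $k_-(s)=0$ for $s<-1$. Let $e_\pm=\gamma_\pm'(0)$ and $\beta_\pm=\pm\frac12\phi''(i)e_\pm^2$.

By \eqref{harnack} and Cauchy's estimates, $\phi'''=\O(\Lambda)$ on $|z-i|\le\frac12$. So for $|\tau|\le\frac14$,
\[
\pm\big(\phi(\gamma_\pm(\tau))-\phi(i)\big)=\beta_\pm\tau^2+\O(\Lambda|\tau|^3).
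\]
Letting $\tau\to0$ in Lemma \ref{lem:contours}(iii) shows that $\Re\beta_\pm\ge c\Lambda$. It follows that, for all real $\tau$,
\begin{equation}\label{gauss}
|k_\pm(\tau)|\le Ce^{-c\Lambda\tau^2},\qquad|k_\pm(\tau)-e_\pm e^{-\beta_\pm\tau^2}|\le C|\tau|e^{-c\Lambda\tau^2}.
\end{equation}
Indeed, the first bound follows from Lemma \ref{lem:contours}(iii), and it implies the second for $|\tau|>\frac14$. For $|\tau|\le\frac14$, use $|e^a-e^b|\le|a-b|e^{\max(\Re a,\Re b)}$ and absorb the factor $\Lambda\tau^2$ by decreasing $c$.

If $z$ and $w$ lie in opposite half planes, then $|z-w|\ge c$. By \eqref{gauss}, these parts of $I_n$ are $\O(1/\Lambda)$. The part with both variables in the upper half plane is a bounded multiple of
\[
\iint_{\R^2}\frac{k_-(s)k_+(\tau)}{\gamma_-(s)-\gamma_+(\tau)}\,ds\,d\tau,
\]
with integrand zero for $s<-1$. By Lemma \ref{lem:contours}(i) and \eqref{sep},
\[
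\frac1{\gamma_-(s)-\gamma_+(\tau)}=\frac1{e_-s-e_+\tau}+\O(1),\qquad|e_-s-e_+\tau|\ge c(|s|+|\tau|).
\]
By \eqref{gauss}, the integrand therefore equals
\[
\frac{e_-e_+e^{-\beta_-s^2-\beta_+\tau^2}}{e_-s-e_+\tau}+\O\big(e^{-c\Lambda(s^2+\tau^2)}\big)
\]
on all of $\R^2$. The first term is integrable and odd under $(s,\tau)\mapsto(-s,-\tau)$, so its integral vanishes. The second contributes $\O(1/\Lambda)$. The part with both variables in the lower half plane is treated by complex conjugation.
\end{proof}

\subsection{The lower bound}

Let $\varrho_n(u)=\K_n(u,u)$. As for the Airy and Pearcey kernels (compare \cite{BH}), differentiating along the diagonal cancels the denominator in \eqref{split}:
\begin{equation}\label{AB}
\varrho_n'(u)=\tfrac14A_n(u)B_n(u),\qquad A_n(u)=\int_\Sigma f(z)e^{-\pi uz}dz,\quad B_n(u)=\int_\Gamma\frac{e^{\pi uw}}{f(w)}dw.
\end{equation}

\begin{lemma}\label{lem:compact}
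Consider a sequence of data, of arbitrary matrix sizes, for which $\Lambda$ stays in a compact subset of $(0,\infty)$. Along a subsequence, the functions $\varrho_n$ converge locally uniformly on $\C$ to a non-constant entire function.
\end{lemma}

\begin{proof}
We index the data by $n$ and pass to subsequences freely. By Proposition \ref{prop:upper}, Lemma \ref{lem:upper} and Montel's theorem, $\varrho_n\to\varrho$ and $f_n\to f$ locally uniformly. Since $|f(i)|=1$, Hurwitz's theorem shows that $f$ has only real zeros.

We may also assume that the curves $\gamma_\pm$ converge locally uniformly, with weak-$*$ convergent derivatives. The limits are Lipschitz graphs with the same slope bounds, and they satisfy (ii) and (iii) of Lemma \ref{lem:contours}. The Gaussian bounds let us pass to the limit in \eqref{AB}. Thus $\varrho'=AB/4$, where $A$ and $B$ are the entire functions built from the limiting $f$, $\Sigma$ and $\Gamma$. It remains to show that neither vanishes identically.

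We use the following fact. Let $\nu$ be a complex measure on $\{\Re(z^2)\ge-L\}$ with $\int e^{c|z|^2}d|\nu|<\infty$ for some $c>0$, and with $\int z^kd\nu=0$ for all $k\ge0$. Then
\begin{equation}\label{unique}
\int\frac{d\nu(z)}{z-iy}=0\qquad\text{for real $y$ with }y^2>L.
\end{equation}
Indeed, $\beta\mapsto\int(z+iy)e^{-\beta(z^2+y^2)}d\nu(z)$ is analytic near $[0,\infty)$, and all its Taylor coefficients at $0$ vanish. So it is zero, and integrating over $\beta>0$ gives \eqref{unique}.

Suppose $A\equiv0$. Then all moments of $f(z)\,dz$ on $\Sigma$ vanish. Apply \eqref{unique} after a rotation by a right angle. The Cauchy integral of this measure vanishes on both ends of the real axis, hence on both sides of $\Sigma$. Its jump across $\Sigma$ is a non-zero multiple of $f$, a contradiction.

Suppose $B\equiv0$. By \eqref{unique}, the function
\[
\mathcal C(z)=\frac1{2\pi i}\int_\Gamma\frac{dw}{f(w)(w-z)}
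\]
vanishes above and below $\Gamma$. By the jump relation, $f\mathcal C=1$ in the region between the two components of $\Gamma$, which contains $\R$. So $f$ has no real zeros. Moreover $|f(x)|\to\infty$ as $x\to\pm\infty$, because $\operatorname{dist}(x,\Gamma)\to\infty$.

Now fix $x>0$. For large $n$, $f_n$ has no zero in $[-x,x]$, so the corresponding function $Q_n$ is decreasing there. Hence $(\log|f_n|)'$, which has the sign of $Q_n$, can change sign only from positive to negative. It follows that $|f_n(0)|\ge\min(|f_n(x)|,|f_n(-x)|)$. Letting $n\to\infty$ and then $x\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Only the lower bound remains. Let $\Lambda\ge1$ and $u=v\in[-1,1]$. By symmetry,
\[
A_n(u)=2i\,\Im\Big(f(i)e^{-i\pi u}\int k_-\Big),\qquad B_n(u)=-2i\,\Im\Big(\frac{e^{i\pi u}}{f(i)}\int k_+\Big).
\]
By \eqref{gauss}, $\int k_\pm=e_\pm\sqrt{\pi/\beta_\pm}+\O(1/\Lambda)$. The main term does not depend on $u$ and has modulus $\sqrt{\pi/\Lambda}$. So there are real $\theta_1,\theta_2$, independent of $u$, with
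\[
\varrho_n'(u)=\frac\pi\Lambda\sin(\theta_1-\pi u)\sin(\theta_2+\pi u)+\O(\Lambda^{-3/2}).
\]
Thus $\varrho_n(u)$ is an affine function plus $\frac1{4\Lambda}\sin(2\pi u+\theta_2-\theta_1)+\O(\Lambda^{-3/2})$. Choose $u\in[-\frac12,\frac12]$ where this sine equals $1$. Then
\[
2\varrho_n(u)-\varrho_n(u+\tfrac12)-\varrho_n(u-\tfrac12)=\frac1\Lambda+\O(\Lambda^{-3/2}).
\]
Hence $\sup_{[-1,1]}|\varrho_n-1|\ge1/(5\Lambda)$ once $\Lambda$ exceeds an absolute constant $\Lambda_1$. For $1\le\Lambda\le\Lambda_1$, this supremum is bounded away from zero by Lemma \ref{lem:compact}.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

The results above give no information when $\Lambda_n\to0$. We will therefore move to a nearby point at which the parameter is bounded below.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:stab}
In the setting of Lemma \ref{lem:factor}, let $\nu$ be another probability measure and $E'\in\R$. Put
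\[
\Delta(z)=\eta\,(G_\nu-G_\mu)(\xi+\eta z)+\frac\eta t(E-E'),\qquad\delta=\sup_{|z-i|\le1/2}|\Delta(z)|.
\]
Then $\delta\le2\pi d(\mu,\nu)+\pi\psi_{t,\mu}(E)|E-E'|$. There is an absolute $c_0>0$ such that $\delta\le c_0\lambda$ implies
\[
\frac{\psi_{t,\nu}(E')}{\psi_{t,\mu}(E)}=1+\Re\frac{\Delta(i)}{2q(i)}+\O\Big(\frac{\delta^2}{\lambda^2}\Big),\qquad\lambda_{t,\nu}(E')=\lambda+\O(\delta).
\]
\end{lemma}

\begin{proof}
Integration by parts gives $|G_\nu(z)-G_\mu(z)|\le\pi d(\mu,\nu)/\Im z$, as in \cite[Lemma 3.1]{CNV}. This proves the first claim. By \eqref{factor},
\[
P(z):=\frac\eta t\big(H_{t,\nu}(\xi+\eta z)-E'\big)=(1+z^2)q(z)+\Delta(z).
\]
On $|z-i|\le\frac12$ we have $|(1+z^2)q(z)|\asymp\lambda|z-i|$. By Rouch\'e's theorem, $P$ has a zero $z'=i+\O(\delta/\lambda)$. Taylor expansion and Cauchy's estimates then give
\[
z'=i-\frac{\Delta(i)}{2iq(i)}+\O(\delta^2/\lambda^2),\qquad P'(z')=2iq(i)+\O(\delta).
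\]
A point of $\C^+$ at which $H_{t,\nu}$ is real lies on the graph of $y_{t,\nu}$. Hence $F_{t,\nu}(E')=\xi+\eta z'$. The ratio of the densities is therefore $\Im z'$, and $\lambda_{t,\nu}(E')=\frac12(\Im z')^2|P'(z')|$.
\end{proof}

It follows that, for all $\mu,\nu,t$ and $E$,
\begin{equation}\label{lip}
|\lambda_{t,\mu}(E)-\lambda_{t,\nu}(E)|\le C\,d(\mu,\nu).
\end{equation}
Indeed, the lemma applies if the larger of the two numbers exceeds $2\pi d(\mu,\nu)/c_0$, and otherwise the bound is trivial.

For $M_n=0$, part (b) of the next proposition is a theorem of G\"otze and Tikhomirov \cite{GT}.

\begin{prop}\label{prop:count}
Let $N(E)=n\int_E^\infty\psi_{t,\mu_n}(x)\,dx$. The following hold for all $n$, $M_n$ and $t>0$.
\begin{enumerate}
\item[(a)] If $N(E)\in\mathbb Z+\frac12$, then $n\lambda_{t,\mu_n}(E)\ge c$.
\item[(b)] For every $E\in\R$, $\big|\E\#\{j:X_j\ge E\}-N(E)\big|\le C$.
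\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $F=F_{t,\mu_n}$. For $z\in\C^+$,
\[
\int\log(z-x)\psi_{t,\mu_n}(x)\,dx=\frac{(F(z)-z)^2}{2t}+\int\log(F(z)-a)\,d\mu_n(a).
\]
Indeed, both sides have derivative $G_{\mu_n}(F(z))$, and their difference tends to $0$ as $z\to i\infty$. Let $z\to E$ and take imaginary parts. If $\eta=0$, then $\xi$ is none of the $a_j$, and $N(E)$ is an integer. If $\eta>0$, then \eqref{saddle} gives
\begin{equation}\label{N}
\pi N(E)=\sum_j\omega(b_j),\qquad\omega(b)=\arg(i-b)+\frac b{1+b^2}=\int_{-\infty}^b\frac{2\,ds}{(1+s^2)^2}.
\end{equation}
Uniformly in $b\in\R$,
\[
\omega(b)=\pi1_{b>0}-\frac{2b}{3(1+b^2)^2}+\O\Big(\frac1{(1+b^2)^2}\Big).
\]
Hence $\pi\big(N(E)-\#\{j:b_j>0\}\big)=\frac23\alpha+\O(D)=\O(\Lambda)$, which proves (a).

(b) Both functions of $E$ are non-increasing with values in $[0,n]$, and $N$ takes each of the values $\frac12,\dots,n-\frac12$. So it suffices to treat points as in (a), where $\Lambda\ge c$. By \eqref{scaled} and an integration by parts in $w$,
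\[
\E\#\{j:X_j\ge E\}=\int_0^\infty\K_n(u,u)\,du=\frac1{(2\pi i)^2}\int dz\oint\frac{f(z)\,dw}{f(w)(z-w)^2}=\J[f,f'/f^2].
\]
Apply \eqref{cross}. The first term is $\frac1{2\pi i}\int_{-i}^if'/f$, which equals $N(E)$ by \eqref{N}. For $w=\gamma_+(\tau)$, \eqref{harnack} gives $|f'(w)/f(w)|\le C\Lambda|\tau|(1+\tau^2)$. By \eqref{sep} and Lemma \ref{lem:contours}(iii), the second term is bounded by
\[
C\Lambda\iint_{\R^2}(1+\tau^2)e^{-c\Lambda(s^2+\tau^2)}\,ds\,d\tau\le C.\qedhere
\]
\end{proof}

\subsection{Sufficiency and necessity}

Suppose $\Lambda_n\to\infty$ and $r_n/\rho_n\to1$. By Theorem \ref{thm:rate}, the rescaled kernels converge locally uniformly to the sine kernel. By Hadamard's inequality, the Fredholm series for the Laplace functionals converge as well. This proves sufficiency.

Conversely, suppose that $\Xi_n=\sum_j\delta_{r_n(X_j-E_n)}$ converges to the sine process. It suffices to show that every subsequence has a further subsequence along which both conditions hold. We may therefore pass to subsequences freely.

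\emph{Step 1: a new centre.} Suppose that $[E_n-L/r_n,E_n+L/r_n]$ contains no point where $N\in\mathbb Z+\frac12$. Then $\E\,\Xi_n([-L,L])\le1+2C$ by Proposition \ref{prop:count}(b). On the other hand, Fatou's lemma gives $\liminf\E\,\Xi_n([-L,L])\ge2L$. So for a fixed $L>C+\frac12$ and all large $n$, the interval does contain such a point $E_n'$.

Denote by $\Lambda_n'$ and $\rho_n'$ the quantities at $E_n'$. By Proposition \ref{prop:count}(a), $\Lambda_n'\ge c$. We may assume that $r_n(E_n'-E_n)$ converges. Since the sine process is translation invariant, $\Xi_n'=\sum_j\delta_{r_n(X_j-E_n')}$ also converges to it.

\emph{Step 2: the natural scale at $E_n'$.} Let $\Theta_n=\sum_j\delta_{\rho_n'(X_j-E_n')}$. Its kernels are locally uniformly bounded by Proposition \ref{prop:upper}, so
\begin{equation}\label{second}
\sup_n\E\,\Theta_n(I)^2<\infty\qquad\text{for every bounded interval }I.
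\end{equation}
We may assume that either $\Lambda_n'\to\infty$ or $\Lambda_n'$ is bounded. In the first case the intensity of $\Theta_n$ converges locally uniformly to $\varrho\equiv1$. In the second we may assume, by Lemma \ref{lem:compact}, that it converges to a non-constant entire function $\varrho$. In both cases $\int_{-1}^1\varrho>0$.

\emph{Step 3: comparison of the scales.} We may assume that $\ell_n=\rho_n'/r_n\to\ell\in[0,\infty]$. Note that $\Xi_n'(I)=\Theta_n(\ell_nI)$. By \eqref{second} and the Cauchy--Schwarz inequality, $\mathbb P(\Theta_n([-1,1])\ge1)\ge p$ for some $p>0$ and all large $n$. If $\ell=\infty$, the sine process would have a point in every neighbourhood of $0$ with probability at least $p$, which is false. So $\ell<\infty$.

By \eqref{second}, the variables $\Xi_n'([0,u])$ are now uniformly integrable for each $u>0$. Their means converge to $u$, and hence
\[
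\int_0^{\ell u}\varrho(x)\,dx=u\qquad\text{for all }u>0.
\]
Thus $\ell>0$ and $\varrho\equiv1/\ell$. By Step 2, this forces $\Lambda_n'\to\infty$ and $\ell=1$.

Finally, apply Lemma \ref{lem:stab} with $\mu=\nu=\mu_n$, base point $E_n'$ and second point $E_n$. There $\delta=\O(1/n)$ and $\lambda=\Lambda_n'/n$. We obtain $\Lambda_n=\Lambda_n'+\O(1)\to\infty$ and $\rho_n/\rho_n'\to1$. Since $\ell=1$, also $r_n/\rho_n\to1$.\qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Write $\lambda_n=\lambda_{t_n,\mu}(E_n)$. Suppose that \eqref{crit} holds and $d(\mu_n,\mu)\le\epsilon_n$. Lemma \ref{lem:stab} gives $\Lambda_n\sim n\lambda_n\ge\lambda_n/\epsilon_n$ and $\ell_n:=\rho_n/r_n=1+\O(\epsilon_n/\lambda_n)$. The kernel on the scale $r_n$ is $\ell_n\K_n(\ell_nu,\ell_nv)$. So Theorem \ref{thm:rate} gives the sufficiency in (a), together with the error bound.

In (b), a sine limit on any scale forces $\Lambda_n\to\infty$ by Theorem \ref{thm:iff}. By \eqref{lip}, $n\lambda_n\to\infty$. This is \eqref{crit}, since $\epsilon_n=\O(1/n)$.

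It remains to prove the necessity in (a). For a probability measure $\nu$, let $\nu^{[n]}$ be the empirical measure of its quantiles at the levels $(j-\frac12)/n$, $1\le j\le n$. Then $d(\nu^{[n]},\nu)\le1/(2n)$.

Assume that sine universality holds relative to $\mu$ for all admissible sequences. Taking $\mu_n=\mu^{[n]}$, we get $n\lambda_n\to\infty$ as above. Suppose that $\lambda_n\le K\epsilon_n$ along a subsequence. For such $n$, let $\xi+i\eta=F_{t_n,\mu}(E_n)$ and
\[
\nu_n=(1-\theta\lambda_n)\mu+\theta\lambda_n\delta_{\xi+\eta b},
\]
where $\theta\le1/(2K)$ is a small positive constant and $b\in\R$ is to be chosen. In Lemma \ref{lem:stab} with $\nu=\nu_n$ and $E=E'=E_n$, we have $\delta\le2\pi\theta\lambda_n$ and
\[
\Delta(i)=\theta\lambda_n\Big(\frac1{i-b}-\eta G_\mu(\xi+i\eta)\Big).
\]
As $b$ varies, $1/(i-b)$ traces a circle of diameter $1$ with one point removed. Since $|q(i)|=\lambda_n$, the number $\Re\frac{\Delta(i)}{2q(i)}$ ranges over an interval of length $\theta/2$. Choose $b$ so that its modulus is at least $\theta/5$. For small enough $\theta$, the lemma gives
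\[
\left|\frac{\psi_{t_n,\nu_n}(E_n)}{\psi_{t_n,\mu}(E_n)}-1\right|\ge\frac\theta{10},\qquad\lambda_{t_n,\nu_n}(E_n)\ge\frac{\lambda_n}2.
\]

Take $\mu_n=\nu_n^{[n]}$ along the subsequence, and $\mu_n=\mu^{[n]}$ otherwise. This sequence is admissible, since $\theta\lambda_n+1/(2n)\le\epsilon_n$ along the subsequence. As $n\lambda_n\to\infty$, a second application of Lemma \ref{lem:stab} gives $\rho_n\sim n\psi_{t_n,\nu_n}(E_n)$ there. Hence $n\psi_{t_n,\mu}(E_n)/\rho_n\not\to1$, which contradicts Theorem \ref{thm:iff}.\qed

\section{Proof of Theorem \ref{thm:times}}\label{sec:times}

Constants in this section may depend on $\mu$ and on $\sup_nt_n$. We may take $x^*=0$. Put $y=y_{t,\mu}(0)\le\sqrt t$ and $\lambda=\lambda_{t,\mu}(x_t^*)$, so that $F_{t,\mu}(x_t^*)=iy$. If $t\le t_{cr}$, then $y=\lambda=0$. Otherwise $y>0$, and
\[
\frac1t=\int\frac{d\mu(a)}{a^2+y^2},\qquad\lambda=\sqrt{S_1^2+S_2^2},
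\]
where
\[
S_1=y^4\int\frac{d\mu(a)}{(a^2+y^2)^2},\qquad S_2=y^3\int\frac{a\,d\mu(a)}{(a^2+y^2)^2}.
\]
Along a subsequence with $t_n\le t_{cr}$, both \eqref{crit} and the condition in the theorem fail. Along a subsequence on which $y$ stays away from $0$, both hold. So we may assume that $t_n>t_{cr}$ and $y\to0$.

Splitting the integral at $|a|=y$, we obtain from \eqref{zero}
\[
S_1\asymp\Omega(y):=\begin{cases}y^{1+\kappa},&\kappa<3,\\y^4\log(1/y),&\kappa=3,\\y^4,&\kappa>3.\end{cases}
\]
We claim that $S_2=Jy^3+\O(\Omega(y))$. For $\kappa<2$, this follows by taking absolute values in the integral. For $\kappa=2$, the even part $C_0a^2$ of the density contributes nothing near $0$, and the remainder contributes $\O(y^3)$. For $\kappa>2$,
\[
|S_2-Jy^3|\le Cy^3\int|a|^{-3}\min(1,y/|a|)\,d\mu(a)=\O(\Omega(y)).
\]
Since $\Omega(y)=o(y^3)$ for $\kappa>2$, we conclude that
\[
\lambda\asymp\Omega(y)\quad\text{if }J=0,\qquad\lambda\asymp y^3\quad\text{if }J\ne0.
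\]

Next we relate $y$ to $t$. For $\kappa<1$ we have $t\asymp y^{1-\kappa}$. For $\kappa>1$,
\[
t-t_{cr}\asymp\frac1{t_{cr}}-\frac1t=\int\frac{y^2\,d\mu(a)}{a^2(a^2+y^2)}\asymp\frac{\Omega(y)}{y^2}.
\]
For each entry of the table, these relations give $t-t_{cr}\asymp T(\lambda)$. The function $T$ is regularly varying at $0$ with positive index. So $T(\lambda)/T(\epsilon_n)\to\infty$ if and only if $\lambda/\epsilon_n\to\infty$. This settles the case $\kappa\ne1$.

For $\kappa=1$ we have $\lambda\asymp y^2$ and
\[
\frac1t=\int_{-1}^1\frac{C_0|a|\,da}{a^2+y^2}+\O(1)=C_0\log\frac1{y^2}+\O(1).
\]
Therefore $C_0\log(1/\epsilon_n)-1/t_n=C_0\log(\lambda/\epsilon_n)+\O(1)$, which completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{cor:iid}]
By the estimates above, $\lambda\asymp y^2/t_n\asymp t_n^{(1+\kappa)/(1-\kappa)}$, so $n\lambda\to\infty$. Apply Lemma \ref{lem:stab} with $\nu=\mu_n$ and $E=E'=x^*_{t_n}$. On the circle $|z-i|=\frac34$ we have $|yz-a|\ge|iy-a|/4$ for real $a$. By independence,
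\[
\E|\Delta(z)|^2\le\frac{y^2}n\int\frac{d\mu(a)}{|yz-a|^2}\le\frac{16y^2}{nt_n}\le\frac{C\lambda}n.
\]
Cauchy's formula gives $\E(\delta/\lambda)^2\le C/(n\lambda)\to0$. Hence $\Lambda_n\to\infty$ and $\rho_n/r_n\to1$ in probability.

By Theorem \ref{thm:rate}, the rescaled kernel, conditioned on the $a_j$, converges locally uniformly to the sine kernel in probability. The conditional Laplace functionals therefore converge in probability. They are bounded, so their expectations converge too.
\end{proof}

\end{document}
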